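\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\low}{{\rm low}}
\newcommand{\Neff}{N_{\rm eff}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Effective random matrix dimension for noisy chaotic maps with time-reversal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leboeuf and Monastra conjectured that a chaotic map with $N$ levels and no time-reversal symmetry has the statistics of the Circular Unitary Ensemble of dimension $\Neff=N/\sqrt{1+24c_1}$. We prove the orthogonal and symplectic versions of this law, together with the unitary one, for quantum maps randomized inside the cells of a mixing partition. The result covers all correlation functions and all joint distributions of consecutive spacings, with error $O(N^{-3+\epsilon})$. In the three classes $c_1$ is the same function of the coarse-grained Perron--Frobenius resonances. If relaxation is slow, $1+24c_1$ can be negative, and the law then holds with an imaginary dimension.
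\end{abstract}

\maketitle

\section{Introduction}

The Bohigas--Giannoni--Schmit conjecture \cite{BGS} describes the limiting level statistics of chaotic systems, but not the approach to that limit. For the Riemann zeros, it was proposed in Ref.~\cite{BBLM} that the leading deviation is that of a finite Circular Unitary Ensemble (CUE). Leboeuf and Monastra \cite{LM} carried this proposal over to chaotic dynamics without time reversal. For a map with $N$ levels their effective dimension is
\begin{equation}\label{Neff}
\Neff=\frac{N}{\sqrt{1+24c_1}},
\end{equation}
with $c_1=\frac12\sum_{t\ge1}(t-|\tr U^t|^2)$ evaluated semiclassically. Their argument is heuristic and concerns the two-point function. They left open the higher correlations, the spacing distribution, and systems with time-reversal symmetry. We settle these questions for maps with cell-wise noise.

Let $\beta=1,2,4$ label the symmetry class. The Hilbert space has dimension $D=N$ for $\beta=1,2$ and $D=2N$ for $\beta=4$. Time reversal is $X^R=X^T$ for $\beta=1$ and $X^R=JX^TJ^{-1}$ for $\beta=4$, with $J$ the symplectic unit. The \emph{cells} are orthogonal projectors $Q_1,\dots,Q_L$ of rank $n=D/L$ that sum to $1$. For $\beta=1,4$ they are permuted by time reversal, $Q_j^R=Q_{j^*}$. Let $K\simeq U(n)^L$ be the group of unitaries commuting with all the $Q_j$.

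Any time-reversal invariant map can be written as $SS^R$, where the unitary $S$ is the evolution over half a period. We let $S$ be arbitrary and insert noise at the two symmetric instants of the period:
\begin{equation}\label{model}
U=gg^R,\quad g=V_1SV_2\quad(\beta=1,4),\qquad\qquad U=V_1S\quad(\beta=2).
\end{equation}
Here $V_1,V_2$ are independent and Haar distributed in $K$, and $\E$ will denote the average over them. The classical dynamics is described by the doubly stochastic matrices
\begin{equation}
B_{jl}=\tfrac1n\tr(Q_jSQ_lS^*),\qquad \tilde B_{jl}=B_{l^*j^*},\qquad
\cP=B\tilde B\quad(\beta=1,4),\qquad \cP=B\quad(\beta=2).
\end{equation}
Thus $\cP$ is the coarse-grained Perron--Frobenius operator for one period. Let $\sigma$ be the Euclidean operator norm of $B$ on vectors with zero sum. Our mixing assumption is $\sigma<1$. We define
\begin{equation}\label{c1}
c_1=\frac12\sum_{t\ge1}t\,(1-\tr\cP^t)=-\frac12\sum_{\zeta}\frac{\zeta}{(1-\zeta)^2},
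\end{equation}
where $\zeta$ runs over the $L-1$ eigenvalues of $\cP$ other than $1$.

Let $\theta_1,\dots,\theta_N$ be the eigenphases of $U$, with Kramers pairs counted once, and let $x_j=N\theta_j/2\pi$ modulo $N$. For $r\ge2$, $f\in C_c^\infty(\mathbb R^{r-1})$ and $0\le\xi\le1$, put
\begin{equation}\label{F}
F_f=\frac1N\sum_{j_1,\dots,j_r\ \rm distinct}f(x_{j_2}-x_{j_1},\dots,x_{j_r}-x_{j_1})\,(1-\xi)^{M},
\qquad f^\sharp=\sum_{a,b}x_ax_b\,\partial_a\partial_bf .
\end{equation}
Here $M$ is the number of other levels strictly inside the short arc spanned by the $r$ chosen ones. For $\xi=0$ this tests the $r$-point correlation function. For $\xi=1$ it tests the joint distribution of $r-1$ consecutive spacings. We write $\langle\cdot\rangle_N$ for the average over the circular ensemble of class $\beta$ (COE, CUE or CSE) with $N$ levels, and $\langle\cdot\rangle_\infty$ for its limit.

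\begin{theorem}
Fix $\beta$, $L$, $\sigma_0<1$, $f$, $\xi$ and $\epsilon>0$. Uniformly over the cells and over all $S$ with $\sigma\le\sigma_0$,
\begin{equation}\label{main}
\E F_f=\langle F_f\rangle_\infty-\frac{1+24c_1}{6\beta N^2}\,\langle F_{f^\sharp}\rangle_\infty+O(N^{-3+\epsilon}).
\end{equation}
If $1+24c_1>0$ and $\Neff$ is the integer nearest to (\ref{Neff}), then $\E F_f=\langle F_f\rangle_{\Neff}+O(N^{-3+\epsilon})$.
\end{theorem}

Our main concern is $\beta=1,4$. The unitary class needs no further argument and is kept for comparison with Ref.~\cite{LM}.

The closest earlier result is due to Kravtsov and Mirlin \cite{KM}. They used the nonlinear $\sigma$-model to obtain, for disordered metals in all three classes, a second-derivative correction to the two-point function; see also Ref.~\cite{AA}. Noise averaging of quantum maps was advocated by Zirnbauer \cite{Z} and combined with character expansions in Ref.~\cite{NZ}. The $\sigma$-model for maps gives $N^{-2}$ corrections controlled by resonances \cite{AGHM}. The picture of short orbits as a slow modulation of the level density is used by Bogomolny and Keating \cite{BK}. These derivations of level correlations are not rigorous. For the circular ensembles themselves, Forrester and Shen \cite{FS} proved the second-derivative form of the $N^{-2}$ term in the two-point function and the spacing distributions. We know of no earlier proof of the dynamical correction in (\ref{main}) for time-reversal invariant maps.

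Section~\ref{S2} shows that the average of a local statistic is controlled by its projection on polynomials in short-time traces. Section~\ref{S3} computes that projection and the short-time form factor. Section~\ref{S4} compares the outcome with the finite circular ensembles, and Section~\ref{S5} gives an example and the limits of the result.

\section{Reduction of the correlation functions to short times}\label{S2}

\subsection{Notation and standard facts}

Put $\alpha=2/\beta$, $z_j=e^{i\theta_j}$ and $a_t=\sum_jz_j^t$. We abbreviate $\langle\cdot\rangle_N$ to $\langle\cdot\rangle$, and for functions of the levels $\|G\|^2=\langle|G|^2\rangle$. The circular ensemble is the case $L=1$ of (\ref{model}). We write $\E_0$ for the average $\E$ when $S=1$, that is, for uncoupled cells. Positive constants $C,c$ depend only on the data fixed in the Theorem, and $N$ is large. With a constant $A$ chosen below, set
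\begin{equation}
k=\lceil\log^4N\rceil,\quad T=\lceil e^{\log^2N}\rceil,\quad
q_0=\Big\lceil A\sqrt{\log N/\log\log N}\Big\rceil,\quad m=r+q_0,\quad d=6m .
\end{equation}
Note that $d^2=o(\log N)$.

\emph{Concentration.} If a real function on a product of groups $U(n)$ is $\ell$-Lipschitz in the Hilbert--Schmidt metric, it exceeds its mean by $u$ with probability at most $e^{-nu^2/12\ell^2}$ \cite[Cor.~17]{MM}. Consider the trace of a word made of $O(t)$ noise matrices and fixed contractions. It is $O(t\sqrt N)$-Lipschitz. If it acquires a nontrivial phase under some $V_i\to e^{i\phi}V_i$, we call the word \emph{charged}. Its trace then has mean zero, so
\begin{equation}\label{conc}
\Pr(|\tr(\text{charged word})|>u)\le4e^{-cu^2/t^2}.
\end{equation}

\emph{Overcrowding.} In the circular ensembles, the number $\#$ of levels in an arc of fixed unfolded length obeys
\begin{equation}\label{crowd}
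\Pr(\#\ge q)\le Ce^{-cq^2\log q}.
\end{equation}
For the CUE, $\langle\binom{\#}{q}\rangle$ is the $q$th elementary symmetric function of the eigenvalues of the kernel restricted to the arc. Taylor expansion of the plane waves approximates this kernel by rank $j$ to within $C^{j+1}/j!$. This bounds its $(j+1)$th eigenvalue and gives (\ref{crowd}). The other classes follow because alternate levels of two superposed independent COE$_N$ spectra form a CUE$_N$, and alternate levels of a COE$_{2N}$ form a CSE$_N$ \cite{Mehta}.

\emph{Jack polynomials} \cite[Chs.~VI, VII]{Mac}, \cite[Chs.~11, 12]{For}. The monic Jack polynomials $P_\lambda(z)$ with parameter $\alpha$ are indexed by integer vectors $\lambda_1\ge\dots\ge\lambda_N$. They are orthogonal for $\langle\cdot\rangle$, and $\overline{P_\lambda}=P_{\lambda^*}$ with $\lambda^*=(-\lambda_N,\dots,-\lambda_1)$. For $\beta=2$ they are the characters of $U(N)$. For $\beta=1,4$ they are spherical functions:
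\begin{equation}\label{sph}
P_\lambda(gg^R)=P_\lambda(1)\,(e,\pi(g)e),\qquad P_\lambda(1)>0 .
\end{equation}
Here $\pi$ is the irreducible representation of $U(D)$ with highest weight $\omega=2\lambda$ for $\beta=1$ and $\omega=(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots)$ for $\beta=4$. The unit vector $e$ is fixed by $\{h:hh^R=1\}$. For $\beta=2$ we put $\omega=\lambda$.

By taking tensor products, $P_\lambda P_\kappa$ is $P_{\lambda+\kappa}$ plus a nonnegative combination of other Jack polynomials. We write $\Phi\preceq\Psi$ if $\Psi-\Phi$ has nonnegative Jack coefficients. The norms are
\begin{equation}\label{norm}
\|P_\lambda\|^2=\prod_{i<j}\frac{\varphi(\lambda_i-\lambda_j+(j-i)/\alpha)}{\varphi((j-i)/\alpha)},
\qquad \varphi(y)=\frac{\Gamma(y+1/\alpha)\Gamma(y+1-1/\alpha)}{\Gamma(y)\Gamma(y+1)} .
\end{equation}
For a partition $\mu$ this equals $\mathcal N_\mu/b_\mu$, where, with $a$ and $l$ the arm and leg lengths of a box,
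\begin{equation}
\mathcal N_\mu=\prod_{(i,j)\in\mu}\frac{N+\alpha(j-1)-i+1}{N+\alpha j-i},\qquad
b_\mu=\prod_{(i,j)\in\mu}\frac{\alpha a+l+1}{\alpha a+l+\alpha}.
\end{equation}
The number $1/b_\mu$ is the squared norm of $P_\mu$ when the $a_t$, $t\geq1$, are treated as independent complex Gaussians of variance $\alpha t$. For $\alpha\ge1$ we have $\mathcal N_\mu\le1$. For $\alpha=1/2$ the rows telescope:
\begin{equation}\label{tel}
\mathcal N_\mu=\prod_i\Big(1+\frac{\mu_i}{2(N-i)+1}\Big).
\end{equation}

Put $|\lambda|=\sum|\lambda_i|$. We call $\lambda$ \emph{neutral} if $\sum\lambda_i=0$, and \emph{$d$-thin} if at most $d$ of its entries exceed $d$ in modulus. Define
\[
\Gamma_g(y)=\prod_j(1-yz_j)^{-1/\alpha}=\sum_sg_sy^s,\qquad
\Gamma_e(y)=\prod_j(1-yz_j)=\sum_se_s(-y)^s .
\]
The functions $g_s=b_{(s)}P_{(s)}$, $e_s=P_{(1^s)}$ and their conjugates are the \emph{elementary factors} of degree $s$. By the Pieri rules, multiplication by one of them adds or removes a horizontal or vertical strip. Hence a product of at most $d$ elementary factors is a nonnegative combination of $d$-thin $P_\lambda$. Traces reduce to such products through
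\begin{equation}\label{traces}
\sum_{t\ge1}a_ty^t=-y\,\Gamma_e'/\Gamma_e=-y\,\Gamma_e'\,\Gamma_e^{\beta-1}\Gamma_g^{2}.
\end{equation}

\subsection{Uncoupled cells}

\begin{lemma}\label{L1}
Let $\lambda$ be $d$-thin with $|\lambda|\le k$. Then $\|P_\lambda\|\ge(k+1)^{-2d}$. Moreover $P_\lambda\preceq(k+1)^{2d}\Psi$, where $\Psi$ is a product of at most $4d$ elementary factors of total degree $|\lambda|$.
\end{lemma}

\begin{proof}
Cut the positive and the negative part of $\lambda$ after column $d$. This gives $\lambda=\mu^1+\mu^2+(\mu^3)^*+(\mu^4)^*$, where the partitions $\mu^1,\mu^3$ have at most $d$ rows and $\mu^2,\mu^4$ have at most $d$ columns. Each factor of $b_\mu$, and its inverse, is at most $1+1/(\max(a,l)+1)$. So $b_\mu^{\pm1}\le(k+1)^d$ for these four partitions.

Now $P_\lambda\preceq P_{\mu^1}P_{\mu^2}\overline{P_{\mu^3}P_{\mu^4}}$. For $\mu^2,\mu^4$ use $P_\mu\preceq\prod_je_{\mu'_j}$, with $\mu'_j$ the column lengths. For $\mu^1,\mu^3$ use $b_\mu P_\mu\preceq\prod_ig_{\mu_i}$. This proves the second claim.

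For $\alpha\ge1$ the function $\varphi$ is nondecreasing, so $\|P_\lambda\|\ge1$. For $\alpha=1/2$, $\log\varphi(y)=\log\frac{y+1}{y-1}$ is convex, so (\ref{norm}) gives $\|P_{\lambda+\kappa}\|\ge\|P_\lambda\|\,\|P_\kappa\|$. By (\ref{tel}), $\|P_\mu\|^2\ge1/b_\mu$. The first claim follows.
\end{proof}

\begin{lemma}\label{L2}
Let $\Psi$ be a product of at most $4d$ elementary factors of total degree $s$. For $0<y<1$,
\[
\E_0|\Psi|\le y^{-s}\,\big(C/(1-y)\big)^{Cd^2}.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality, Cauchy's formula and rotation invariance, it suffices to bound $\E_0|\Gamma(y)^{4d}|^2$ by $(C/(1-y))^{Cd^2}$ for $\Gamma=\Gamma_g$ and $\Gamma=\Gamma_e$.

For $S=1$ the levels split into at most $L$ independent circular ensembles. For $\beta=2$ each cell gives a CUE. For $\beta=1,4$ a cell with $j=j^*$ gives an ensemble of class $\beta$. A pair $j\ne j^*$ gives a CUE, whose levels occur twice if $\beta=1$.

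Take one of these ensembles, with Jack parameter $\alpha'$. We must bound the mean square of $\prod(1-yz_j)^{-u}$, where $|u|\le8d$. Expand it in Jack polynomials and compare with the Gaussian norm, as in Ref.~\cite{JM}. Without the factors $\mathcal N_\mu$ the result would be $(1-y^2)^{-\alpha'u^2}$. This settles $\alpha'\ge1$.

If $\alpha'=1/2$, then $u=8d$ or $u=-4d$. By the Cauchy identities, only partitions with at most $4d$ rows, or at most $4d$ columns, occur. For these, (\ref{tel}) gives $\mathcal N_\mu\le(3+3|\mu|)^{4d}$, whatever the size of the ensemble. Hence $\mathcal N_\mu y^{|\mu|}\le(Cd/(1-y))^{4d}$. The remaining sum is at most $(1-y)^{-\alpha'u^2}$.
\end{proof}

\subsection{Coupled cells}

\begin{lemma}\label{L3}
There is $\gamma>0$ such that, for every neutral $d$-thin $\lambda$,
\[
|\E P_\lambda|\le2e^{-\gamma\min(|\lambda|,N)}\;\E_0P_\lambda .
\]
\end{lemma}

\begin{proof}
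Let $\Pi$ project onto the $K$-invariant vectors of $\pi$, and put $\mathcal A=\Pi\pi(S)\Pi$. For $\beta=1,4$, Eq.~(\ref{sph}) gives
\[
\E P_\lambda=P_\lambda(1)\,(\Pi e,\mathcal A\,\Pi e),\qquad \E_0P_\lambda=P_\lambda(1)\,\|\Pi e\|^2 .
\]
For $\beta=2$ these averages are $\tr\mathcal A$ and $\tr\Pi$. In all cases $\E_0P_\lambda\ge0$ and $|\E P_\lambda|\le\|\mathcal A\|\,\E_0P_\lambda$. It remains to bound $\|\mathcal A\|$ for $\lambda\neq0$.

(i) \emph{Casimir operators.} Put $w=|\omega|\ge|\lambda|$ and $\Lambda=\|\omega\|_\infty+D$. The Casimir eigenvalue of $\pi$ satisfies, by neutrality,
\[
\cC=\sum_i\omega_i^2+\sum_{i<j}(\omega_i-\omega_j)\ge\|\omega\|_\infty^2+Dw/2 .
\]
Since $\omega$ is $2d$-thin, $w\le2d\Lambda$. These two inequalities give $w\Lambda\le8d\,\cC$, and then
\begin{equation}\label{cas}
w^2\le16d^2\cC,\qquad \cC/\Lambda^2\ge\min(w,D)/8D .
\end{equation}
The second bound follows by treating $\|\omega\|_\infty\ge D$ and $\|\omega\|_\infty<D$ separately.

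Let $e_{ab}$ be matrix units in a basis adapted to the cells, and let $\dot\pi$ be the derived representation. Then $\|\dot\pi(Y)\|\le2w\|Y\|$. The operator-valued matrix $\bE=\sum e_{ab}\otimes\dot\pi(e_{ba})$ is self-adjoint, with eigenvalues among the numbers $\omega_i-i+1$. So $\|\bE\|\le\Lambda$. With $\Tr$ the trace over the matrix indices,
\[
\Tr(Y\bE)=\dot\pi(Y),\qquad[\dot\pi(Y),\bE]=\bE Y-Y\bE .
\]
Put $h(Y,Y')=\Tr(Y\bE Y'\bE)$. This operator is nonnegative when $Y,Y'\ge0$, and $h(1,1)=\cC$.

The Casimir operator of $K$ is $H_0=\sum_jh(Q_j,Q_j)$. For a unitary $S'$ let $A_l=S'Q_lS'^*$. Then
\[
H=\pi(S')H_0\pi(S')^*=\sum_lh(A_l,A_l),\qquad 0\le H\le\cC .
\]

(ii) \emph{An uncertainty inequality.} Assume that $B'_{jl}=\tr(Q_jA_l)/n\ge1/2L$ for all $j,l$. Fix $A=A_l$ and $Q=Q_j$, and put $X=A\bE A\bE$. The commutation rule gives
\[
\sum_{a,b\in j}[\dot\pi(e_{ab}),X_{ab}]
=\dot\pi(QA)^2-nB'_{jl}\,h(Q,A)+n\Tr(QX)-\dot\pi(AQA)\,\dot\pi(Q).
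\]
Sum over $j$ and $l$. The third terms add up to $nH$, while $\sum B'_{jl}h(Q_j,A_l)\ge\cC/2L$. The first and last terms have norm at most $4w^2$.

For a unit vector $v$, both $\sum_{ab}\|X_{ab}v\|^2$ and $\sum_{ab}\|(X_{ab})^*v\|^2$ are at most $\Lambda^2\cC$. To see this, bound the leftmost $\bE$ in $X$ or $X^*$ by its norm, and use $h(A,1)\le h(1,1)=\cC$. Applying Cauchy--Schwarz to the commutators, we obtain
\[
(v,Hv)\ge\frac{\cC}{2L}-\frac{2L\Lambda}{n}\sqrt{\cC\,(v,H_0v)}-\frac{8L^2w^2}{n}.
\]
By (\ref{cas}) it follows that
\begin{equation}\label{unc}
(v,H_0v)\le cN\min(w,N)\quad\Longrightarrow\quad(v,Hv)\ge\cC/4L .
\end{equation}

(iii) \emph{Exponential decay.} We use an argument of Combes--Thomas type \cite{CT}. Let $\mathcal V_s$ be the sum of the $K$-isotypic components whose highest weight has $\ell^1$ norm at most $s$. For $s\le N$ we have $H_0\le s^2+ns\le3Ns$ on $\mathcal V_s$. Each $\dot\pi(Y)$ changes the $\ell^1$ norm by at most $2$, so $H\mathcal V_s\subset\mathcal V_{s+4}$.

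If $v\in\mathcal V_s$ and $s\le c\min(w,N)$, then (\ref{unc}) gives
\[
\|(1-H/\cC)v\|^2\le(v,(1-H/\cC)v)\le(1-1/4L)\,\|v\|^2 .
\]
Let $v\in\mathcal V_0$ and $u\in\pi(S')\mathcal V_0$. Since $Hu=0$, we have $(u,v)=(u,(1-H/\cC)^qv)$ for every $q$. Taking $q$ as large as the last estimate allows,
\begin{equation}\label{flat}
\|\Pi\pi(S')\Pi\|\le e^{-c\min(w,N)} .
\end{equation}

(iv) \emph{General $S$.} Fix $p$ with $\sigma_0^{2p}\le1/4L$. Then $(\mathcal A\mathcal A^*)^p$ is the average of $\Pi\pi(S')\Pi$ over
\[
S'=SV_1S^*V_2S\cdots V_{2p-1}S^*,
\]
with independent Haar matrices $V_i\in K$. The mean of $B'$ is $(BB^T)^p$, whose entries are at least $3/4L$. Each entry of $B'$ is $O(N^{-1/2})$-Lipschitz. By concentration, the assumption of (ii) fails with probability at most $Ce^{-cN^2}$. Hence $\|\mathcal A\|^{2p}\le e^{-c\min(w,N)}+Ce^{-cN^2}$, which proves the lemma.
\end{proof}

\subsection{Local statistics}

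Let $\mathcal H$ be the span of the $P_\lambda$ with $|\lambda|\le k$, and let $G_\low$ be the orthogonal projection of $G$ onto $\mathcal H$. Call $\Phi$ \emph{admissible} if it is a linear combination of products $a_{t_1}\cdots a_{t_q}$ with $q\le m$, $\sum t_i=0$ and $|t_i|\le mT$, and the moduli of its coefficients sum to $O(T^{2m})$.

\begin{lemma}\label{L4}
Let $G=F_f-\Phi_0$ with $\Phi_0$ admissible. Then $|\E G|\le N^{o(1)}(\|G_\low\|+N^{-3})$.
\end{lemma}

\begin{proof}
We first show that, for admissible $\Phi$,
\begin{equation}\label{transfer}
|\E\Phi|\le N^{o(1)}\|\Phi_\low\|+N^{-10}.
\end{equation}
By (\ref{traces}), $\Phi$ is a combination of rotation invariant products $\Psi$ of at most $d$ elementary factors. Their total degrees are at most $m^2T$, and the moduli of the coefficients sum to at most $T^{Cm}$.

Each $\Psi$ is a \emph{nonnegative} combination of neutral $d$-thin $P_\lambda$. Lemma~\ref{L3} therefore gives
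\[
|\E(\Psi-\Psi_\low)|\le2e^{-\gamma k}\,\E_0\Psi .
\]
Lemma~\ref{L2} with $y=1-1/(m^2T)$ gives $\E_0\Psi\le T^{Cd^2}\le e^{\log^3N}$. Thus $|\E(\Phi-\Phi_\low)|\le N^{-10}$.

The projection $\Phi_\low$ involves at most $(k+1)^{4d}$ thin polynomials. For each of them, Lemmas \ref{L1}--\ref{L3} with $y=e^{-\gamma}$ give
\[
|\E P_\lambda|\le(k+1)^{4d}e^{Cd^2}\|P_\lambda\| .
\]
Since $(k+1)^{8d}e^{Cd^2}=N^{o(1)}$, Eq.~(\ref{transfer}) follows.

Next we approximate $F_f$. Replace $(1-\xi)^M$ by $\sum_{q<q_0}(-\xi)^q\binom Mq$, with an error of at most $\binom M{q_0}$. The resulting error in $F_f$ is bounded by the statistic $R$ obtained from (\ref{F}) on replacing $f(1-\xi)^M$ by $|f|\binom M{q_0}$. Now $R$ is at most an average, over arcs of fixed length, of $C\#^r2^{\#}1_{\#\ge q_0}$. By (\ref{crowd}), we can choose $A$ so that $\|R\|\le N^{-3}$.

Both $R$ and the retained terms are sums, over tuples of at most $m$ distinct levels, of a bounded rotation invariant function. This function is $O(N)$-Lipschitz as long as the cyclic order is fixed. Replace it by its Fej\'er mean of order $T$ in each variable. By inclusion--exclusion over coinciding indices, this produces admissible functions $F'$ and $R'$.

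On a tuple whose mutual distances exceed $T^{-1/4}$, the replacement costs $O(mNT^{-1/4})$. On any other tuple it costs $O(1)$. The sum of all these errors is thus at most the admissible function
\[
Z_0=N^{m+3}\Big[T^{-1/4}+\sum_{j\ne j'}\cos^{2\lfloor\sqrt T\rfloor}\frac{\theta_j-\theta_{j'}}2\Big].
\]
The two-point function of the circular ensemble is bounded, so $\|Z_0\|\le N^{m+C}T^{-1/8}\le N^{-3}$. Hence $|F_f-F'|\le Z:=R'+Z_0$ everywhere, and $\|Z\|\le3N^{-3}$. Apply (\ref{transfer}) to $F'-\Phi_0$ and to $Z$.
\end{proof}

\section{Expansion in the short-time traces}\label{S3}

\subsection{A Poincar\'e inequality}

Introduce the vector fields
\[
\delta_t=-i\sum_jz_j^t\,\partial_{\theta_j},\qquad \delta_ta_s=s\,a_{s+t},\qquad a_0=N .
\]
Call a symmetric function \emph{regular} if it is smooth up to the boundary on each region where the cyclic order of the levels is fixed. The statistic $F_f$ is regular, and the $\delta_t$ preserve regularity.

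\begin{lemma}\label{L5}
For regular $G$,
\[
\|G_\low-\langle G\rangle\|\le\frac{20k}{N}\max_{0<|t|\le k}\|(\delta_tG)_\low\| .
\]
\end{lemma}

\begin{proof}
We use a covariance representation of Helffer--Sj\"ostrand type \cite{HS}. Let $\Delta$ be the Sutherland operator, the generator of the form $\langle|\nabla\Phi|^2\rangle$. Its eigenvalue on $P_\lambda$ is $\sum\lambda_i^2+\frac\beta2\sum_{i<j}(\lambda_i-\lambda_j)$. For $0<|\lambda|\le k$ this lies in $[N/4,3Nk]$.

By triangularity in the monomial basis, $\mathcal H$ has as a basis the products $a_{t_1}\cdots a_{t_q}$ with $t_i\ne0$ and $\sum|t_i|\le k$. For $\Phi\in\mathcal H$ we may therefore define $\phi_t=t\,\partial\Phi/\partial a_t\in\mathcal H$. Then
\[
\partial_{\theta_j}\Phi=i\sum_tz_j^t\phi_t,\qquad|\nabla\Phi|^2=\sum_{s,t}a_{t-s}\,\phi_t\overline{\phi_s}.
\]
Let $\Omega$ be the event that $|a_u|\le N/4k$ for $0<|u|\le2k$. On $\Omega$ we have $|\nabla\Phi|^2\ge\frac N2\sum|\phi_t|^2$. By (\ref{conc}), the complement of $\Omega$ has probability at most $e^{-N}$.

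Schur orthogonality gives $\sup|P_\lambda|\le(\dim\pi)\|P_\lambda\|\le D^{2k}\|P_\lambda\|$. Also $\dim\mathcal H\le(2N+1)^k$. So $\sup|\phi|\le N^{Ck}\|\phi\|$ on $\mathcal H$, and $\Omega$ carries at least half of each $\|\phi_t\|^2$. Consequently
\[
\sum_t\|\phi_t\|^2\le\frac4N\langle|\nabla\Phi|^2\rangle\le12k\,\|\Phi\|^2 .
\]
Take $\Phi=\Delta^{-1}(G_\low-\langle G\rangle)$, so that $\|\Phi\|\le(4/N)\|G_\low-\langle G\rangle\|$. Integration by parts gives no boundary terms, because the weight vanishes where two levels meet. Thus
\[
\|G_\low-\langle G\rangle\|^2=\langle\nabla G\cdot\nabla\overline\Phi\rangle
=\sum_t\big\langle(\delta_{-t}G)_\low\,\overline{\phi_t}\big\rangle .
\]
Cauchy--Schwarz concludes the proof, since $4\sqrt{24}<20$.
\end{proof}

\subsection{The second-order term}

If $G$ is rotation invariant, then $\langle\delta_tG\rangle=0$ for $t\neq0$, and $\langle\delta_s\delta_tG\rangle=0$ unless $s=-t$. Three applications of Lemma~\ref{L5} give, with all indices at most $k$ in modulus,
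\begin{equation}\label{three}
\|G_\low-\langle G\rangle\|\le\Big(\frac{20k}N\Big)^2\max_t|\langle\delta_{-t}\delta_tG\rangle|
+\Big(\frac{20k}N\Big)^3\max_{s,t,u}\|\delta_u\delta_s\delta_tG\| .
\end{equation}

Allow the test function in (\ref{F}) to depend also on $\theta=\theta_{j_1}$. The weight $(1-\xi)^M$ is locally constant, so $\delta_t$ acts only on the test function. It acts as
\[
e^{it\theta}\Big(-i\partial_\theta+\sum_av_t(x_a)\,\partial_a\Big),\qquad
v_t(x)=\frac{N}{2\pi i}\big(e^{2\pi itx/N}-1\big)=tx+O(t^2/N),
\]
where the estimate also holds for derivatives on compact sets. By (\ref{crowd}), a statistic whose test function is bounded by $1$ and has fixed compact support in $x$ has norm $O(1)$. Since $(x\cdot\nabla)^2f-x\cdot\nabla f=f^\sharp$, we find
\[
\langle\delta_{-t}\delta_tF_f\rangle=-t^2\langle F_{f^\sharp}\rangle+O(k^3/N),\qquad
\|\delta_u\delta_s\delta_tF_f\|=O(k^3).
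\]

Now let $Y=N^{-2}\sum_{s=1}^k|a_s|^2$. Direct differentiation gives
\[
\delta_{-t}\delta_t|a_s|^2=s^2\big(2|a_s|^2-|a_{s+t}|^2-|a_{s-t}|^2\big).
\]
The term $s=|t|$ contains $a_0^2=N^2$, and all other terms are controlled by (\ref{conc}). Hence $\langle\delta_{-t}\delta_tY\rangle=-t^2+O(k^5/N^2)$. Also $|\delta_u\delta_s\delta_tY|\le Ck^4$.

For $G=F_f-\langle F_{f^\sharp}\rangle Y$ the leading terms cancel, and (\ref{three}) gives $\|G_\low-\langle G\rangle\|=O(k^7N^{-3})$. Lemma~\ref{L4}, applied to $G-\langle G\rangle$, now yields
\begin{equation}\label{red}
\E F_f=\langle F_f\rangle+\frac{\langle F_{f^\sharp}\rangle}{N^2}\sum_{t=1}^k\big(\E|a_t|^2-\langle|a_t|^2\rangle\big)+O(N^{-3+\epsilon}).
\end{equation}

\subsection{The short-time form factor}

\begin{lemma}\label{L6}
For $1\le t\le k$, $\ \E|a_t|^2=\alpha t\,\tr\cP^t+O(t^4/N)$.
\end{lemma}

\begin{proof}
For $\beta=1,4$ we may conjugate $U$ to $W_1SW_2S^R$, where $W_1=V_1^RV_1$ and $W_2=V_2V_2^R$. Let $W$ be one of these two noise matrices. By Haar invariance, the derivation
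\[
\partial_YW=YW+WY^R,\qquad\partial_YW^{-1}=-W^{-1}Y-Y^RW^{-1}
\]
has zero average on polynomials in $W^{\pm1}$, for every block-diagonal $Y$. For $\beta=2$, take $W=V_1$ and omit the terms with $Y^R$.

We take $Y=e_{ab}$ and sum over $a,b$ in cell $j$. An insertion of $Y$ splits a word:
\[
\sum_{a,b\in j}(Xe_{ab}X')_{ab}=\tr(Q_jX)\,\tr(Q_jX').
\]
An insertion of $Y^R$ gives instead a single trace, with the letters of $X'$ reversed. Because $W_i^R=W_i$, this trace has the same noise letters as the original word. Its modulus is at most $n$.

First differentiate $(U^t)_{ab}\tr U^{-t}$ with respect to $W_1$. The insertion of $Y$ in front of the first letter gives $n\tr(Q_jU^t)\tr U^{-t}$. The other insertions in $U^t$ give $O(t)$ products of at most three charged traces. By (\ref{conc}) they contribute $O(t^4)$ on average. Finally,
\[
\partial_Y\tr U^{-t}=-\chi\,t\,\tr(YU^{-t}),
\]
where $\chi=1$ for $\beta=2$ and $\chi=2$ otherwise. The factor $2$ arises because $SW_2S^R$ is its own time reverse, so that the $Y^R$ term equals the $Y$ term. Summing over $j$,
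\begin{equation}\label{SD}
\E|\tr U^t|^2=\frac{\chi t}n\sum_j\E\tr(Q_jU^tQ_jU^{-t})+O(t^4/N).
\end{equation}

Next let $X$ be a final segment of the word $U^t$ that begins with a noise letter $W$, and let $A,A'$ be fixed contractions. Differentiate $(XA'X^{-1}A)_{ab}$ with respect to $W$. The two outermost insertions of $Y$ give
\[
n\tr(Q_jXA'X^{-1}A)-\tr(Q_jXA'X^{-1})\,\tr(Q_jA).
\]
The other insertions of $Y$ give products of two charged traces, and contribute $O(t^3)$ on average. The insertions of $Y^R$ contribute $O(tn)$. Therefore
\[
\E\tr(AXA'X^{-1})=\E\tr(\bar AXA'X^{-1})+O(t),\qquad \bar A=\sum_j\frac{\tr(Q_jA)}nQ_j .
\]
Since $\bar A$ commutes with $W$, this letter drops out. The next letter replaces $\bar A$ by $S^*\bar AS$, or by the same expression with $S^R$. After the next block average, the coefficients of $\bar A$ have been multiplied by $B$ or by $\tilde B$.

Iterating gives $\E\tr(Q_jU^tQ_jU^{-t})=n(\cP^t)_{jj}+O(t^2)$. Insert this in (\ref{SD}), and recall that $a_t=\frac12\tr U^t$ for $\beta=4$.
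\end{proof}

The case $L=1$ gives $\langle|a_t|^2\rangle=\alpha t+O(t^4/N)$. Since $|\tr\cP^t-1|\le L\sigma_0^t$, the sum in (\ref{red}) equals $-2\alpha c_1+O(k^5/N)$. We have proved that
\begin{equation}\label{diff}
\E F_f=\langle F_f\rangle_N-\frac{4c_1}{\beta N^2}\,\langle F_{f^\sharp}\rangle_N+O(N^{-3+\epsilon}).
\end{equation}

\section{Comparison to the circular ensembles}\label{S4}

It remains to show that the finite-size correction of the circular ensembles has the same shape:
\begin{equation}\label{circ}
\langle F_f\rangle_N=\langle F_f\rangle_\infty-\frac1{6\beta N^2}\langle F_{f^\sharp}\rangle_\infty+O(N^{-4}).
\end{equation}
For $r=2$ this identity is in Ref.~\cite{FS}. We need it for every $r$, and derive it from the kernels.

Put $b=1$ for $\beta=1,2$ and $b=2$ for $\beta=4$, and define
\begin{equation}\label{ker}
s(x)=\frac{\sin b\pi x}{bN\sin(\pi x/N)},\qquad I(x)=\int_0^xs(y)\,dy-\frac{\delta_{\beta,1}}2\,{\rm sgn}\,x .
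\end{equation}
The unfolded $q$-point function $R_q$ is $\det[s(x_i-x_j)]$ for $\beta=2$. For $\beta=1,4$ it is the Pfaffian of the matrix with blocks $\left(\begin{smallmatrix}I&s\\-s&-s'\end{smallmatrix}\right)(x_i-x_j)$ \cite{Mehta,FS}. If $[x]$ is the convex hull of $0$ and the components of $x$, then
\begin{equation}\label{series}
\langle F_f\rangle_N=\sum_{q\ge0}\frac{(-\xi)^q}{q!}\int dx\,f(x)\int_{[x]^q}dy\,R_{r+q}(0,x,y).
\end{equation}

Compare $s$ with the limiting kernel at density $\ell$, which is $s_\ell(x)=\sin(b\pi\ell x)/b\pi x$. With dots denoting $\ell$-derivatives at $\ell=1$,
\[
s=s_1-\frac{\ddot s}{6b^2N^2}+O(N^{-4}).
\]
On compact sets the kernels are analytic in $N^{-2}$ and in $\ell$, within fixed discs. There Hadamard's inequality gives $|R_q|\le C^qq^{q/2}$. So (\ref{series}) may be expanded term by term, and the terms with $r+q>N$ are negligible.

Let $\mathcal K$ be the limiting matrix, and write $R',R''$ for the differentials of its determinant or Pfaffian. The $N^{-2}$ term of $R_q$ is $-R'[\ddot{\mathcal K}]/6b^2$. On the other hand,
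\[
\ddot R_q=R'[\ddot{\mathcal K}]+R''[\dot{\mathcal K},\dot{\mathcal K}] .
\]

For $\beta=1,4$, the kernel $\dot I(x-y)=\sin(b\pi(x-y))/b\pi$ has rank two. The other entries of $\dot{\mathcal K}$ are obtained from it by applying $-\partial_x$ and $-\partial_y$. So $\dot{\mathcal K}$ has rank at most two. A Pfaffian is affine along such a direction, and $R''[\dot{\mathcal K},\dot{\mathcal K}]=0$.

For $\beta=2$, let $X={\rm diag}(x_i)$, and let $p_\pm$ be the rank-one matrices $e^{\pm i\pi(x_i-x_j)}$. Then
\[
\dot{\mathcal K}=\tfrac12(p_++p_-),\qquad[X,\mathcal K]=(p_+-p_-)/2\pi i,\qquad\ddot{\mathcal K}=-\pi^2[X,[X,\mathcal K]] .
\]
Differentiate the constant $\det(e^{uX}\mathcal Ke^{-uX})$ twice in $u$, and use $R''[p_\pm,p_\pm]=0$. This gives
\[
R'[\ddot{\mathcal K}]=\tfrac12R''[p_+,p_-]=R''[\dot{\mathcal K},\dot{\mathcal K}] .
\]

In all three classes, then, the $N^{-2}$ term of $R_q$ is $-\ddot R_q/6\beta$. At density $\ell$ the correlation functions are $\ell^qR_q(\ell x)$, and (\ref{series}) becomes $\ell\,\langle F_{f(\cdot/\ell)}\rangle_\infty$. Its second derivative at $\ell=1$ is $\langle F_{f^\sharp}\rangle_\infty$. This proves (\ref{circ}).

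Equations (\ref{diff}) and (\ref{circ}) give (\ref{main}). If $1+24c_1>0$, then $\Neff\ge cN$, and rounding to an integer changes $\Neff^{-2}$ by $O(N^{-3})$. Using (\ref{circ}) at dimension $\Neff$ completes the proof of the Theorem.

\section{Conclusions}\label{S5}

For $r=2$ and $\xi=1$, the Theorem says that the nearest-neighbor spacing density is
\begin{equation}
p(s)=p_\beta(s)-\frac{1}{6\beta N^2}\Big(1-12\sum_\zeta\frac{\zeta}{(1-\zeta)^2}\Big)\frac{d^2}{ds^2}\big[s^2p_\beta(s)\big]+O(N^{-3+\epsilon})
\end{equation}
when integrated against a test function. Here $p_\beta$ is the limiting spacing density of class $\beta$. The same formula holds for the two-point function. For $\beta=2$ its correction reduces to $-(1+24c_1)\sin^2(\pi s)/3N^2$, as predicted in Ref.~\cite{LM}. By Lemma~\ref{L6}, the constant (\ref{c1}) is the one defined there, with the traces averaged over the noise.

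The effective dimension need not be real. Take $\beta=1$ and two cells, each invariant under time reversal, that exchange a fraction $0<p<1$ of their population per half period. The only resonance is $\zeta=(1-2p)^2$, and
\[
1+24c_1=1-\frac{12\zeta}{(1-\zeta)^2}<0\quad\Longleftrightarrow\quad\zeta>7-4\sqrt3\approx0.072 .
\]
In this range the correction has the opposite sign to that of every large COE. Equation (\ref{main}) is still reproduced by the kernel (\ref{ker}) at imaginary $\Neff$, where the sine in the denominator becomes a hyperbolic sine.

The noise is essential to our proof. We do not treat individual deterministic maps, nor the conjecture of Ref.~\cite{LM} for Hamiltonian flows. The constants depend on the dynamics only through $L$ and $\sigma_0$. A diagonal argument therefore lets the number of cells tend to infinity slowly with $N$, so that their relative size vanishes in the classical limit. Cells that shrink like a power of $1/N$ would require sharper estimates than Lemmas \ref{L2} and \ref{L3}.

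\end{document}
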